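\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Derb}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\roim}[1]{\mathrm{R}{#1}_*}
\newcommand{\rhom}{\mathrm{R}\mathscr{H}\!om}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ol}{\overline}
\newcommand{\spa}{\vspace{0.5ex}\noindent}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hchv}{hypchar}

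\begin{document}

\title{A direct proof of global propagation\\ for sheaves on causal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the global propagation theorems of Jubin and Schapira from the definition of the microsupport, by applying Kashiwara's deformation lemma to one explicit family of open sets.
No estimate for the microsupport of an operation on sheaves is used.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $M$ be a manifold and let $\gamma\subset TM$ be an open convex cone with nonempty fibres, for instance the cone of future timelike vectors of a spacetime.
Let $\lambda\subset T^*M$ be its polar cone.
If the microsupport of a sheaf $F$ contains no nonzero covector of $\lambda$, then the cohomology of $F$ extends locally across spacelike hypersurfaces.
The passage from this local property to a global one was studied by D'Agnolo and Schapira~\cite{DS98} by means of kernels.
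Jubin and Schapira~\cite{JS16} carried it out in the presence of a Cauchy time function $q\colon M\to\R$, and so solved the global Cauchy problem for hyperbolic systems in the framework of hyperfunctions.

Their method is also that of the recent survey~\cite[\S6]{Sc26}, where futures are defined somewhat differently, and it is the only one we have found in the literature.
One truncates $F$ to the past of a compact set.
Such a set is not smooth, so one needs the microsupport estimates for the constant sheaf on an arbitrary closed set, for $\otimes$ and $\rhom$, and for proper direct images \cite[Prop.~5.3.8, 5.4.14, 5.4.4]{KS90}.
The truncation is then removed by a limit lemma \cite[Lem.~2.5]{JS16}, based on the propagation theorem for constant cones \cite[Prop.~5.2.1]{KS90}.
The Cauchy problem requires in addition a base change formula for non-proper maps \cite[Lem.~2.6]{JS16}.
None of these results is used here.
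We leave the sheaf unchanged and move a hypersurface instead.

In {\bf Section~1}, which contains no sheaf theory, we mollify the characteristic functions of past sets.
This gives compactly supported functions $w_n\geq0$ which, in the region $\{q\geq0\}$, are nonincreasing along a prescribed closed part of $\gamma$.
Sums of monotone bump functions were used by Bernal and S\'anchez~\cite{BS05} to build time functions, and smoothing in the gap between two cone fields is a familiar device in causality theory (see~\cite{FS12,BeS18}).
We prove the little that we need.

In {\bf Section~2}, we apply the deformation lemma to the open sets
\[
U_t=\Bigl\{q<\sum_{n\geq0}\max(t-n,0)\,w_n\Bigr\},\qquad t\in\R.
\]
They start from $\{q<0\}$, their boundaries are non-characteristic, and in finite time they change only inside a compact set.
The $w_n$ can be chosen so that the $U_t$ exhaust any given open past set containing $\{q<0\}$.
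This is Proposition~\ref{pro:key}.
We deduce from it the following results, which are Theorems~2.9 and~2.13 of~\cite{JS16}.

(1)
If $\SSi(F)\cap\lambda\subset T^*_MM$ and $f\colon M\to N$ is a causal submersion, proper on the past of each compact set, then $\SSi(\roim{f}F)\cap\Int(\lambda_N)=\varnothing$ (Theorem~\ref{th:image}).

(2)
If $\SSi(F)\cap\lambda^a\subset T^*_MM$, where $\lambda^a=-\lambda$, then $\rsect_B(M;F)\simeq0$ for every closed past set $B$ on which $q$ is bounded above (Theorem~\ref{th:main}~(i)).

(3)
If $\SSi(F)\cap(\lambda\cup\lambda^a)\subset T^*_MM$, then $F$ has the same cohomology on $M$ and on $q^{-1}(0)$ (Theorem~\ref{th:main}~(ii)).

As in~\cite{JS16}, the cone $\gamma$ may be discontinuous, $\lambda$ may have empty interior and there may be causal loops.
Sweeping out a region by non-characteristic hypersurfaces is the method of John's global Holmgren theorem~\cite{Jo49}; see~\cite{JMR05} for hyperbolic equations.
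For sheaves, the closest antecedent is the description of the microsupport by relatively compact ``lenses'' given by Guillermou and Viterbo \cite[\S3]{GV22}.
Our contribution is to construct a global sweeping from the causal hypotheses alone.

In {\bf Section~3}, we recall how the application to hyperbolic systems follows.

\section{Causal manifolds}

\subsection{Notation and background}

Manifolds are of class $C^\infty$, Hausdorff, second countable and of positive dimension.
They need not be connected.
For a subset $E$ of $TM$ or $T^*M$, we write $E_x$ for its fibre at $x$, $E|_K$ for its part above $K\subset M$ and $E^a$ for its opposite.
We say that $E$ is \emph{proper over $M$} if $E|_K$ is compact whenever $K$ is.
The zero-section of $T^*M$ is written $T^*_MM$.

The definitions in this subsection are those of~\cite{JS16}.
A \emph{causal manifold} is a pair $(M,\gamma)$, where $\gamma$ is an open subset of $TM$ whose fibres are nonempty convex cones.
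We set
\[
\lambda=\{(x;\xi)\in T^*M;\ \xi\geq0\text{ on }\gamma_x\},\qquad
\dot\lambda=\lambda\setminus T^*_MM .
\]
Since $\gamma_x$ is open and nonempty, $\xi\in\dot\lambda_x$ if and only if $\xi>0$ on $\gamma_x$.
Using a partition of unity, we fix a smooth vector field $V$ with values in $\gamma$.
A smooth map $f\colon(M,\gamma_M)\to(N,\gamma_N)$ is \emph{causal} if $Tf(\ol{\gamma_M})\subset\ol{\gamma_N}$.

For $S_1,S_2\subset M$, the fibre at $x$ of the Whitney cone $C(S_1,S_2)$ consists, in a chart, of the limits of the sequences $a_n(x_n-y_n)$ with $a_n>0$, $x_n\in S_1$, $y_n\in S_2$ and $x_n,y_n\to x$.
A set $S$ is a \emph{$\gamma$-set} if $\gamma\cap C(M\setminus S,S)=\varnothing$.

A preorder $\preceq$ on $M$ is \emph{closed} if its graph is closed, and \emph{causal} if its graph is a $(\gamma^a\times\gamma)$-set.
We write
\[
J^-_\preceq(S)=\{x;\ x\preceq y\text{ for some }y\in S\},\qquad
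J^+_\preceq(S)=\{x;\ y\preceq x\text{ for some }y\in S\}.
\]
If $\preceq$ is closed and $K$ is compact, then $J^\pm_\preceq(K)$ is closed, because the projection $M\times K\to M$ is a closed map.
The \emph{cc-preorder} is the intersection of all closed causal preorders.
It is closed, and we write $J^\pm_\cc$ for its futures and pasts.

A \emph{G-causal manifold} $(M,\gamma,q)$ is a causal manifold with a \emph{Cauchy time function}, that is, a causal submersion $q\colon(M,\gamma)\to(\R,\R\times\R_{>0})$ which is proper on $J^+_\cc(K)$ and on $J^-_\cc(K)$ for every compact $K$.
In particular $dq$ takes its values in $\dot\lambda$.
The triple $(M,\gamma^a,-q)$ is again G-causal, with the opposite cc-preorder.
We call this operation \emph{reversing time}.

\subsection{Causal paths and past sets}

\begin{definition}
A \emph{strictly causal path} is a smooth map $c$ from an interval to $M$ whose derivative lies in $\gamma$.
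A set $P\subset M$ is a \emph{past set} (resp.\ a \emph{future set}) if its characteristic function $\mathbf{1}_P$ is nonincreasing (resp.\ nondecreasing) along all strictly causal paths.
\end{definition}

An intersection of past sets is a past set, and the past sets are the complements of the future sets.
The next lemma translates the above definitions into this language.
Its content is in~\cite[\S1]{JS16}, from which we borrow the path used in~(b).

\begin{lemma}\label{le:paths}
Let $(M,\gamma)$ be a causal manifold and let $S\subset M$.
\begin{enumerate}[{\rm(a)}]
\item
If $S$ is a $\gamma$-set, then it is a future set.
\item
If $\preceq$ is a causal preorder or the cc-preorder, then $J^-_\preceq(S)$ is a past set and $J^+_\preceq(S)$ is a future set.
\item
A Cauchy time function $q$ is nondecreasing for the cc-preorder.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a strictly causal path.

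\spa
(a)
Suppose that $c(s_0)\in S$ and $c(t_0)\notin S$ with $s_0<t_0$.
By bisection we find $s_n<t_n$ with the same property and with a common limit $t$.
In a chart, $(c(t_n)-c(s_n))/(t_n-s_n)$ tends to $c'(t)$.
Hence $c'(t)\in\gamma\cap C(M\setminus S,S)$, which is impossible.

\spa
(b)
Let $s<t$ and $m=(s+t)/2$.
The path $u\mapsto(c(m-u),c(m+u))$ starts on the diagonal and is strictly causal for $\gamma^a\times\gamma$.
By~(a), $c(s)\preceq c(t)$ for every causal preorder, and therefore also for the cc-preorder.
The claim follows by transitivity.

\spa
(c)
Set $h(x,y)=q(y)-q(x)$.
Then $dh>0$ on $\gamma^a\times\gamma$, whereas $dh\leq0$ on $C(\{h<0\},\{h\geq0\})$ by the mean value theorem.
Thus $\{h\geq0\}$ is the graph of a closed causal preorder.
\end{proof}

\subsection{Monotone cut-off functions}

The first lemma replaces $\gamma$ by a subset $\Theta$ which is proper over $M$.
This leaves room for the convolution performed in the second one.

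\begin{lemma}\label{le:theta}
Let $S\subset T^*M$ be a closed cone disjoint from $\dot\lambda$.
There is a set $\Theta\subset\gamma$, proper over $M$, such that for all $(x;\xi)\in T^*M$,
\begin{equation}\label{eq:theta}
\xi>0\text{ on }\Theta_x\quad\Longrightarrow\quad(x;\xi)\notin S.
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma$ as the union of an increasing sequence of open sets $G_k$ with compact closures contained in $\gamma$.
The cones
\[
O_k=\{(x;\xi);\ \langle\xi,v\rangle<0\text{ for some }v\in(G_k)_x\}
\]
are open and increase to $T^*M\setminus\lambda$.
So they cover the set $\Sigma$ of covectors of $S$ of length $1$ for some Riemannian metric.
Take a locally finite covering of $M$ by compact sets $K_i$.
Being compact, $\Sigma|_{K_i}$ lies in some $O_{k(i)}$.
Set $\Theta=V(M)\cup\bigcup_i\ol{G_{k(i)}}\,|_{K_i}$.
A nonzero element of $S_x$ takes a negative value on $\Theta_x$, and the zero covector vanishes on $V(x)\in\Theta_x$.
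\end{proof}

\begin{lemma}\label{le:cutoff}
Let $\Theta\subset\gamma$ be proper over $M$ and let $A\subset M$.
Let $P$ be a locally closed past set such that $P\cap A$ is relatively compact, and let $x_0\in A\cap\Int(P)$.
There is a smooth function $w\geq0$ on $M$, with compact support, such that
\[
w(x_0)>0,\qquad w=0\text{ outside }P,\qquad dw\leq0\text{ on }\Theta|_A.
\]
\end{lemma}

\begin{proof}
We shall average $\mathbf{1}_P$ over small displacements towards the future.

\spa
(i)
Choose a smooth function $\chi\geq0$ with compact support $K$, equal to $1$ in a neighborhood of $P\cap A$.
Embed $M$ in some $\R^m$ and let $r$ be a smooth retraction onto $M$ of an open neighborhood of $M$.
For $s\in\R$ and $y\in\R^m$ set, wherever this is defined,
\[
\Phi_{s,y}(x)=r\bigl(x+sV(x)+sy\bigr).
\]
At $s=0$ we have $\Phi_{s,y}=\mathrm{id}_M$ and $\partial_s\Phi_{s,y}(x)=V(x)+T_xr(y)$.
Fix $\delta>0$ such that the latter vector is in $\gamma$ for $x\in K$ and $|y|\leq\delta$.
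Since $\gamma$ is open and $K$ and $\Theta|_K$ are compact, there is $\varepsilon>0$ such that, for $0\leq s\leq\varepsilon$ and $|y|\leq\delta$, the map $\Phi_{s,y}$ is defined near $K$ and
\begin{align}
&\Phi_{s,y}(x_0)\in P,\label{eq:c1}\\
&\partial_s\Phi_{s,y}(x)\in\gamma\quad\text{for all }x\in K,\label{eq:c2}\\
&T\Phi_{s,y}(\Theta|_K)\subset\gamma.\label{eq:c3}
\end{align}

\spa
(ii)
Let $\rho\geq0$ be a smooth function on $\R^m$ of integral $1$, supported in $\{|y|\leq\delta\}$.
Set
\[
g(x)=\int\mathbf{1}_{r^{-1}(P)}\bigl(x+\varepsilon V(x)+\varepsilon y\bigr)\rho(y)\,dy .
\]
This is the value at $x+\varepsilon V(x)$ of the convolution of a bounded Borel function with a test function, so $g$ is smooth on $M$.
Near $K$, it is the average of the functions $\mathbf{1}_P\circ\Phi_{\varepsilon,y}$.

By~\eqref{eq:c1}, $g(x_0)=1$.
By~\eqref{eq:c2}, a strictly causal path joins $x\in K$ to $\Phi_{\varepsilon,y}(x)$, and so $g=0$ on $K\setminus P$.
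Finally, let $c$ be a smooth path with $c'(0)\in\Theta|_K$.
By~\eqref{eq:c3} and the compactness of $\{|y|\leq\delta\}$, the paths $\Phi_{\varepsilon,y}\circ c$ are all strictly causal on a common interval around $0$.
Hence $g\circ c$ is nonincreasing there.
This shows that $dg\leq0$ on $\Theta|_K$.

\spa
(iii)
Set $w=\chi g$.
Then $w(x_0)=1$ and $w=0$ outside $P$.
The form $g\,d\chi$ vanishes outside $P$, and also on $P\cap A$ by the choice of $\chi$.
Therefore $dw=\chi\,dg$ at all points of $A$, which gives the last property.
\end{proof}

\section{Sheaves on causal manifolds}

\subsection{Microsupport}

Let $\cor$ be a field, or any commutative ring of finite global dimension, and let $\Derb(\cor_M)$ be the bounded derived category of sheaves of $\cor$-modules on $M$.
By definition \cite[Def.~5.1.2]{KS90}, the microsupport $\SSi(F)$ of $F\in\Derb(\cor_M)$ is the smallest closed subset of $T^*M$ such that
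\begin{equation}\label{eq:SS}
\varphi(x)=0\text{ and }d\varphi(x)\notin\SSi(F)\quad\Longrightarrow\quad(\rsect_{\{\varphi\geq0\}}F)_x\simeq0
\end{equation}
for every $x\in M$ and every real $C^1$-function $\varphi$ defined near $x$.
It is a cone.

We use two results on sheaves on topological spaces.
The first one is that, for a closed subset $L$ of the paracompact space $M$,
\begin{equation}\label{eq:taut}
\varinjlim_{\Omega\supset L}H^j(\Omega;F)\xrightarrow{\ \sim\ }H^j(L;F|_L),
\end{equation}
where $\Omega$ runs over the open neighborhoods of $L$ (see \cite[Prop.~2.5.1 and \S2.6]{KS90}).
The second one is Kashiwara's deformation lemma.
We state it with the corrected definition of the set $E_s$ (see~\cite{RS18}).

\begin{lemma}[{\cite[Prop.~2.7.2]{KS90}}]\label{le:deform}
Let $X$ be a Hausdorff space, let $F\in\Derb(\cor_X)$ and let $\{U_t\}_{t\in\R}$ be open subsets of $X$.
Set $E_s=\bigcap_{t>s}\ol{U_t\setminus U_s}$.
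Assume that
\begin{enumerate}[{\rm(a)}]
\item $U_t=\bigcup_{s<t}U_s$ for all $t$,
\item $\ol{U_t\setminus U_s}\cap\supp(F)$ is compact for $s\leq t$,
\item $(\rsect_{X\setminus U_t}F)_x\simeq0$ for $s\leq t$ and $x\in E_s\setminus U_t$.
\end{enumerate}
Then the restriction $\rsect(\bigcup_sU_s;F)\to\rsect(U_t;F)$ is an isomorphism for all $t$.
\end{lemma}

\subsection{Propagation and direct images}

\begin{proposition}\label{pro:key}
Let $(M,\gamma)$ be a causal manifold and let $F\in\Derb(\cor_M)$ satisfy $\SSi(F)\cap\lambda\subset T^*_MM$.
Let $\varphi$ be a $C^1$-function on $M$ whose differential takes its values in $\dot\lambda$, and set $A=\{\varphi\geq0\}$.
Let $U$ be an open past set.
Assume that each point of $M$ has a closed neighborhood $Z$ which is a past set and such that $Z\cap U\cap A$ is relatively compact in $M$.
Then
\[
\rsect_{A\cap U}(U;F)\simeq0 .
\]
\end{proposition}

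\begin{proof}
(i)
Let $\Theta$ be given by Lemma~\ref{le:theta} for $S=\SSi(F)$.
Apply Lemma~\ref{le:cutoff} at each point of $U\cap A$, with $P=Z\cap U$, and extract a countable subcovering.
We get smooth compactly supported functions $w_n\geq0$ ($n\geq0$), some of which may be zero, such that
\[
U\cap A\subset\bigcup_n\{w_n>0\}\subset U,\qquad dw_n\leq0\text{ on }\Theta|_A.
\]
For $t\in\R$, set
\[
\varphi_t=\varphi-\sum_{0\leq n<t}(t-n)\,w_n,\qquad U_t=\{\varphi_t<0\}.
\]
Then $U_0=M\setminus A$ and $\bigcup_tU_t=(M\setminus A)\cup U$.

\spa
(ii)
We check the hypotheses of Lemma~\ref{le:deform}.
Condition~(a) holds because $\varphi_t(x)$ is continuous and nonincreasing in $t$.
Condition~(b) holds because $U_t\setminus U_s\subset\bigcup_{n<t}\supp(w_n)$.

For~(c), let $s\leq t$ and $x\in E_s\setminus U_t$.
Since $x\in\ol{U_u}$ for all $u>s$, we have $\varphi_s(x)\leq0$.
Thus $0\leq\varphi_t(x)\leq\varphi_s(x)\leq0$, so that $\varphi_t(x)=0$ and $x\in A$.
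For $v\in\Theta_x$ we then have
\[
\langle d\varphi_t(x),v\rangle\geq\langle d\varphi(x),v\rangle>0 .
\]
By~\eqref{eq:theta}, $d\varphi_t(x)\notin\SSi(F)$, and~(c) follows from~\eqref{eq:SS}.

\spa
(iii)
We conclude that $\rsect((M\setminus A)\cup U;F)\to\rsect(M\setminus A;F)$ is an isomorphism.
By excision, this is the assertion.
\end{proof}

\begin{theorem}[{\cite[Thm.~2.9]{JS16}}]\label{th:image}
Let $f\colon(M,\gamma_M)\to(N,\gamma_N)$ be a causal map, $\preceq$ a closed causal preorder on $M$, and $F\in\Derb(\cor_M)$.
Suppose that
\begin{enumerate}[{\rm(a)}]
\item $f$ is a submersion,
\item $f$ is proper on $J^-_\preceq(K)$ for each compact $K\subset M$,
\item $\SSi(F)\cap\lambda_M\subset T^*_MM$.
\end{enumerate}
Then $\SSi(\roim{f}F)\cap\Int(\lambda_N)=\varnothing$.
\end{theorem}

\begin{proof}
(i)
Let $\psi$ be a $C^1$-function near $y_0\in N$ with $\psi(y_0)=0$ and $d\psi(y_0)\in\Int(\lambda_N)$.
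Set $H=\{\psi\geq0\}$ and $G=\rsect_H\roim{f}F$.
Since $\Int(\lambda_N)$ is open, it suffices to show that $G_{y_0}\simeq0$ for all such $y_0$ and $\psi$.

The hypotheses are preserved when $N$ is replaced by an open subset, $M$ by its inverse image and $\preceq$ by its restriction.
So we may assume that $N$ is a Euclidean ball centered at $y_0=0$ on which the differentials of $\psi$ and of $\psi_1=\psi+|y|^2$ take their values in $\Int(\lambda_N)$.
These differentials vanish nowhere, as no zero covector is interior to $\lambda_N$.
By continuity they are nonnegative on $\ol{\gamma_N}$.
Since $f$ is a causal submersion, $d(\psi\circ f)$ and $d(\psi_1\circ f)$ take their values in $\dot\lambda_M$.

\spa
(ii)
For $\varepsilon>0$, set $W_\varepsilon=\{\psi_1<\varepsilon\}$.
By~(i), $f^{-1}(W_\varepsilon)$ is an open past set.
The set $W_\varepsilon\cap H$ is contained in $\{|y|^2<\varepsilon\}$, hence is relatively compact in $N$ for small $\varepsilon$.
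By~(b) and Lemma~\ref{le:paths}~(b), Proposition~\ref{pro:key} then applies with $\varphi=\psi\circ f$, $U=f^{-1}(W_\varepsilon)$ and $Z=J^-_\preceq(K)$, where $K$ is a compact neighborhood of the given point.
It gives $\rsect(W_\varepsilon;G)\simeq0$.
Now $G$ is supported in $H$, and the sets $W_\varepsilon\cap H$ form a basis of neighborhoods of $0$ in $H$.
Therefore $G_0\simeq0$.
\end{proof}

\begin{remark}
Our convention $\dim N>0$ is implicit in~\cite{JS16}: the statement fails for the constant sheaf on a circle mapped to a point.
\end{remark}

\subsection{Sheaves on G-causal manifolds}

\begin{theorem}[{\cite[Thm.~2.13]{JS16}}]\label{th:main}
Let $(M,\gamma,q)$ be a G-causal manifold and $F\in\Derb(\cor_M)$.
\begin{enumerate}[{\rm(i)}]
\item
If $\SSi(F)\cap\lambda^a\subset T^*_MM$, then $\rsect_B(M;F)\simeq0$ for every closed past set $B$ on which $q$ is bounded above.
\item
If $\SSi(F)\cap(\lambda\cup\lambda^a)\subset T^*_MM$ and $M_0=q^{-1}(0)$, then the restriction $\rsect(M;F)\to\rsect(M_0;F|_{M_0})$ is an isomorphism.
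\end{enumerate}
\end{theorem}

In~\cite{JS16}, assertion~(i) is stated for closed sets satisfying $B=J^-_\preceq(B)$.
By Lemma~\ref{le:paths}, these are past sets whichever causal preorder is meant, and one may take $B=J^-_\cc(K)$ for any compact $K$.

\begin{proof}
We write $J^\pm$ for $J^\pm_\cc$.
If $K$ is compact, then $q$ is proper on $J^-(K)$, and it is bounded above there by Lemma~\ref{le:paths}~(c).
Hence
\begin{equation}\label{eq:compact}
J^-(K)\cap\{q\geq a\}\text{ is compact for all compact $K$ and all }a\in\R.
\end{equation}

\spa
(i)
After reversing time, $\SSi(F)\cap\lambda\subset T^*_MM$ and $B$ is a closed future set contained in $\{q\geq a\}$ for some $a$.
By~\eqref{eq:compact} and Lemma~\ref{le:paths}~(b), Proposition~\ref{pro:key} applies to $\varphi=q-a$ and to every open past set $U$.
Consider the restrictions
\[
\rsect(M;F)\to\rsect(M\setminus B;F)\to\rsect(\{q<a\};F).
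\]
The composition is an isomorphism (take $U=M$) and so is the second arrow (take $U=M\setminus B$).
Hence the first arrow is an isomorphism.

\spa
(ii)
Let $\Omega$ be an open neighborhood of $M_0$.
Set
\[
S^\pm=\{\pm q\geq0\}\setminus\Omega,\qquad B^\pm=J^\pm(S^\pm).
\]
The set $S^\pm$ is closed and contained in $\{\pm q>0\}$, so $B^\pm\subset\{\pm q>0\}$ by Lemma~\ref{le:paths}~(c).
For $K$ compact we have
\[
B^+\cap K=J^+\bigl(S^+\cap J^-(K)\bigr)\cap K,
\]
and $S^+\cap J^-(K)$ is compact by~\eqref{eq:compact}.
Thus $B^+\cap K$ is closed for all compact $K$, which means that $B^+$ is closed.
In the same way, $B^-$ is closed.

Apply~(i) to $B^-$ and, reversing time, to $B^+$.
As these sets are disjoint, we get $\rsect_{B^+\cup B^-}(M;F)\simeq0$.
So $\Omega'=M\setminus(B^+\cup B^-)$ is an open set with $M_0\subset\Omega'\subset\Omega$ for which $\rsect(M;F)\to\rsect(\Omega';F)$ is an isomorphism.
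Since $\Omega$ is arbitrary, the result follows from~\eqref{eq:taut}.
\end{proof}

\begin{remark}
The reduction of a Cauchy problem to vanishing statements on the pieces of the complement of the initial submanifold appears, in another form, in~\cite[Cor.~1.5]{DS98}.
In \cite[Cor.~2.10, 2.11]{JS16}, assertion~(ii) is extended to fibres of higher codimension by combining Theorem~\ref{th:image} with non-characteristic base change.
That deduction applies unchanged, and we do not claim to simplify it.
\end{remark}

\section{Hyperbolic systems on causal manifolds}

This section adds nothing to the argument of~\cite[\S3]{JS16}.
Let $M$ be a real analytic manifold, $X$ a complexification, $\mathscr{B}_M$ the sheaf of hyperfunctions and $\mathscr{M}$ a coherent $\mathscr{D}_X$-module.
Its hyperbolic characteristic variety $\hchv(\mathscr{M})=T^*M\cap C_{T^*_MX}(\operatorname{char}(\mathscr{M}))$ is a closed cone equal to its opposite.
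Set $F=\rhom_{\mathscr{D}_X}(\mathscr{M},\mathscr{B}_M)$.

The local theory (\cite[\S11.5]{KS90}, \cite[\S5]{Sc13}) provides two facts.
First, $\SSi(F)\subset\hchv(\mathscr{M})$.
Second, let $L$ be a closed analytic submanifold with $T^*_LM\cap\hchv(\mathscr{M})\subset T^*_MM$, let $Y\subset X$ be a complexification of $L$ and let $\mathscr{M}_Y$ be the induced system.
Then
\begin{equation}\label{eq:local}
F|_L\xrightarrow{\ \sim\ }\rhom_{\mathscr{D}_Y}(\mathscr{M}_Y,\mathscr{B}_L).
\end{equation}

\begin{corollary}[{\cite[Cor.~3.8]{JS16}}]
Suppose that $(M,\gamma,q)$ is G-causal and that $\hchv(\mathscr{M})\cap\lambda\subset T^*_MM$.
\begin{enumerate}[{\rm(a)}]
\item
Let $B$ be a closed past set on which $q$ is bounded above, or a closed future set on which $q$ is bounded below.
Then $\RHom_{\mathscr{D}_X}(\mathscr{M},\Gamma_B\mathscr{B}_M)\simeq0$.
\item
If $L=q^{-1}(0)$ is real analytic, then $\RHom_{\mathscr{D}_X}(\mathscr{M},\mathscr{B}_M)\xrightarrow{\ \sim\ }\RHom_{\mathscr{D}_Y}(\mathscr{M}_Y,\mathscr{B}_L)$.
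\end{enumerate}
\end{corollary}

\begin{proof}
We have $\SSi(F)\cap(\lambda\cup\lambda^a)\subset T^*_MM$.
Since $\mathscr{B}_M$ is flabby, (a) is Theorem~\ref{th:main}~(i) for the two directions of time.
Since $T^*_LM$ is spanned by $dq$, it lies in $\lambda\cup\lambda^a$, and (b) follows from Theorem~\ref{th:main}~(ii) and~\eqref{eq:local}.
\end{proof}

\end{document}
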